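\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Fil}{\mathfrak{F}}
\newcommand{\swe}{\stackrel{s}{\sim}}
\newcommand{\fswe}{\stackrel{f\!s}{\sim}}
\newcommand{\da}{\text{-}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}

\begin{document}

\title{Short proofs of shape-Wilf-equivalences for vincular patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baxter proved that if vincular patterns $\alpha$ and $\beta$ are filling-shape-Wilf-equivalent, then so are $\alpha\oplus\sigma$ and $\beta\oplus\sigma$. We obtain this from one counting identity, with no bijection to construct or invert. We also simplify the proofs of his two companion theorems. The identity shows in a few lines that $\alpha\oplus\sigma$ and $\beta\oplus\sigma$ are filling-shape-Wilf-equivalent when $\alpha$ and $\beta$ are Wilf-equivalent consecutive patterns, and $\sigma$ no longer has to be consecutive. The equivalence of $1\oplus\sigma$ and $1\ominus\sigma$ for consecutive $\sigma$ follows by subtracting $1$ from each digit of a code.
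\end{abstract}

\maketitle

\section{Introduction}

Write $[n]$ for $\{1,\dotsc,n\}$ and $\Sym_n$ for the set of permutations of $[n]$. For words $u$ and $v$ of equal length, $u\cong v$ means that their letters are in the same relative order. A \emph{vincular pattern} \cite{BS} is a permutation $\sigma\in\Sym_k$ together with a set $X\subseteq[k-1]$ of required adjacencies. A \emph{copy} of it in a permutation $\pi$ is a subsequence $\pi_{c_1}\dotsm\pi_{c_k}\cong\sigma$ with $c_{i+1}=c_i+1$ for all $i\in X$. Dashes mark the places where adjacency is not required, so $1\da23$ has $X=\{2\}$. The pattern is \emph{classical} if $X=\emptyset$ and \emph{consecutive} if $X=[k-1]$. All our patterns are nonempty.\footnote{Allowing empty patterns adds only tautologies to Theorems \ref{thm:sum} and \ref{thm:skew}.}

A permutation with no copy of $\sigma$ \emph{avoids} $\sigma$, and $\Sym_n(\sigma)$ is the set of such permutations in $\Sym_n$. \emph{Wilf-equivalence}, written $\alpha\sim\beta$, means that $|\Sym_n(\alpha)|=|\Sym_n(\beta)|$ for every $n$.

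\subsection{Fillings and their equivalences}

A \emph{cell} is a pair $(c,r)$ of positive integers, its column and its row. We order cells coordinatewise, and call $(c',r')$ \emph{northeast} of $(c,r)$ if $c'>c$ and $r'>r$. A \emph{Young board} $\lambda$ is a finite, possibly empty, set of cells that is closed downward in the coordinatewise order. Its column heights are $\lambda_1\geq\lambda_2\geq\dotsb$.

A \emph{filling} of $\lambda$ is a set $\pi\subseteq\lambda$ with no two cells in the same row or column. If $(c,r)\in\pi$, we call $\pi_c=r$ the \emph{letter} in column $c$. Copies of a pattern are defined as for permutations, with one more requirement: the \emph{corner} $(c_k,\max_i\pi_{c_i})$ of the copy must belong to $\lambda$. Let $\Fil_\lambda(\sigma)$ be the set of fillings of $\lambda$ that avoid $\sigma$. Let $\Fil_\lambda^{C,R}$ be the set of fillings whose sets of empty columns and empty rows are exactly $C$ and $R$, and put $\Fil_\lambda^{C,R}(\sigma)=\Fil_\lambda^{C,R}\cap\Fil_\lambda(\sigma)$.

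\begin{definition}[Baxter \cite{Baxter}]
We write $\alpha\fswe\beta$, and speak of \emph{filling-shape-Wilf-equivalence}, if $|\Fil_\lambda^{C,R}(\alpha)|=|\Fil_\lambda^{C,R}(\beta)|$ for all $\lambda$, $C$ and $R$. Asking this only for $C=R=\emptyset$ gives \emph{shape-Wilf-equivalence}, written $\alpha\swe\beta$.
\end{definition}

We can record all these numbers at once. Take commuting variables $x_c$ and $y_r$ subject to $x_c^2=y_r^2=0$, and set
\[
 w(\pi)=\prod_{(c,r)\in\pi}x_cy_r,
 \qquad
 F_\lambda(\alpha)=\sum_{\pi\in\Fil_\lambda(\alpha)}w(\pi).
\]
The \emph{weight} $w(\pi)$ lists the occupied columns and rows. Hence $\alpha\fswe\beta$ if and only if $F_\lambda(\alpha)=F_\lambda(\beta)$ for every Young board $\lambda$. The product of two weights is zero exactly when the two fillings share a row or a column.

\subsection{Sums of vincular patterns}

For $\alpha$ of length $k$ and $\sigma$ of length $\ell$, the \emph{direct sum} and the \emph{skew sum} are
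\[
 \alpha\oplus\sigma=\alpha_1\dotsm\alpha_k\,\da\,(\sigma_1+k)\dotsm(\sigma_\ell+k),
 \qquad
 \alpha\ominus\sigma=(\alpha_1+\ell)\dotsm(\alpha_k+\ell)\,\da\,\sigma_1\dotsm\sigma_\ell .
\]
Each summand keeps its own dashes, and a new dash separates the two. Thus $1\oplus12=1\da23$ and $1\ominus12=3\da12$.

\subsection{Summary of results}

Section \ref{sec:sum} proves the main theorem of \cite{Baxter}.

\begin{theorem*}
If $\alpha\fswe\beta$, then $\alpha\oplus\sigma\fswe\beta\oplus\sigma$ for every vincular pattern $\sigma$.
\end{theorem*}

Section \ref{sec:pairs} proves the other two theorems of that paper, which supply pairs to which the first applies. The next one is stated in \cite{Baxter} only for consecutive $\sigma$.

\begin{theorem*}
If $\alpha$ and $\beta$ are consecutive and $\alpha\sim\beta$, then $\alpha\oplus\sigma\fswe\beta\oplus\sigma$ for every vincular pattern $\sigma$.
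\end{theorem*}

\begin{theorem*}
If $\sigma$ is consecutive, then $1\oplus\sigma\fswe1\ominus\sigma$.
\end{theorem*}

The proofs use only the definitions above. Alongside each we say which ideas are inherited and which steps have been removed.

\section{Filling-shape-Wilf-equivalence and direct sums}\label{sec:sum}

The model for Baxter's theorem is the following result, which builds on work of Babson and West \cite{BW}.

\begin{proposition*}[Backelin, West, and Xin {\cite[Proposition 2.3]{BWX}}]
Among classical patterns, $\alpha\swe\beta$ implies $\alpha\oplus\sigma\swe\beta\oplus\sigma$.
\end{proposition*}

Its proof has been carried over to vincular patterns \cite{Baxter}, sets of patterns \cite{BHKZ} and colored patterns \cite{AJ}, always on the same plan. One marks the cells that have a copy of $\sigma$ to their northeast, refills the marked board by a chosen bijection, and shows that this can be undone. The delicate step is that refilling may create and destroy copies of $\sigma$, and yet must not change the marking. Arsenyan and Jel\'inek \cite{AJ} justify this by noting that every mark is witnessed by a copy of $\sigma$ in unmarked cells.

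We keep the marked board, but we fix it first and count the fillings that produce it. Then no filling is transformed and no witnesses are needed. This way of conditioning is familiar from stopping sets in probability.

\begin{theorem}\label{thm:sum}
Let $\alpha$, $\beta$ and $\sigma$ be vincular patterns with $\alpha\fswe\beta$. Then $\alpha\oplus\sigma\fswe\beta\oplus\sigma$.
\end{theorem}

\begin{proof}
Say that a filling $\pi$ of $\lambda$ \emph{shades} a cell if it has a copy of $\sigma$ entirely northeast of that cell. The shaded cells form a Young board $W(\pi)\subseteq\lambda$. We prove the identity
\begin{equation}\label{eq:main}
 F_\lambda(\alpha\oplus\sigma)=\sum_{\gamma}w(\gamma)\,F_{W(\gamma)}(\alpha),
\end{equation}
where $\gamma$ runs over the fillings of $\lambda$ disjoint from $W(\gamma)$. This suffices, since by hypothesis the right side is unchanged when $\beta$ replaces $\alpha$.

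Fix a Young board $\mu\subseteq\lambda$, and split each filling $\pi$ into $\gamma=\pi\setminus\mu$ and $\eta=\pi\cap\mu$. The equation $W(\pi)=\mu$ says that the maximal cells of $\mu$ are shaded and the cells outside $\mu$ are not. No cell of $\mu$ is northeast of any of these cells, so
\[
 W(\pi)=\mu\iff W(\gamma)=\mu .
\]
A copy of $\alpha$ begins a copy of $\alpha\oplus\sigma$ exactly when its corner is shaded. So when $W(\pi)=\mu$, the filling $\pi$ avoids $\alpha\oplus\sigma$ if and only if $\eta\in\Fil_\mu(\alpha)$. Pairs $\gamma,\eta$ that share a row or a column have $w(\gamma)w(\eta)=0$. Therefore the avoiders with $W(\pi)=\mu$ have total weight $\sum_\gamma w(\gamma)F_\mu(\alpha)$, summed over the fillings $\gamma$ disjoint from $\mu$ with $W(\gamma)=\mu$. Summing over $\mu$ gives \eqref{eq:main}.
\end{proof}

\begin{remark}
The fillings $\gamma$ in \eqref{eq:main} are exactly those that avoid $1\oplus\sigma$. For $\sigma=1$ and a permutation $\pi$ on a square board, $\pi\setminus W(\pi)$ is the set of right-to-left maxima of $\pi$.
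\end{remark}

\section{Filling-Shape-Wilf-Equivalent Pairs}\label{sec:pairs}

Among patterns of length $3$ with one dash, Baxter found the three equivalences
\[
 12\da3\fswe21\da3,\qquad 1\da23\fswe3\da12,\qquad 1\da32\fswe3\da21 .
\]
They belong to two infinite families, which we treat in turn.

\subsection{The family of $12\da3\fswe21\da3$}

\begin{theorem}\label{thm:cons}
Let $\alpha$ and $\beta$ be consecutive patterns with $\alpha\sim\beta$, and let $\sigma$ be any vincular pattern. Then $\alpha\oplus\sigma\fswe\beta\oplus\sigma$.
\end{theorem}

\begin{remark}
The Wilf-equivalence $\alpha\oplus1\sim\beta\oplus1$ is due to Elizalde \cite{Elizalde} and Kitaev \cite{Kitaev}. We take the idea of applying $\alpha\sim\beta$ block by block from \cite{Baxter}, which in turn draws on \cite{Elizalde}. The proof in \cite{Baxter} finds its blocks by means of right-to-left maximal copies of $\sigma$, a second coloring and a dissection into rectangles. Identity \eqref{eq:main} makes these constructions unnecessary.
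\end{remark}

\begin{proof}
Fix $\gamma$ in \eqref{eq:main} and put $\mu=W(\gamma)$. It is enough to show that $w(\gamma)F_\mu(\alpha)=w(\gamma)F_\mu(\beta)$. Only those fillings $\eta$ of $\mu$ contribute that share no row or column with $\gamma$. Call a maximal interval of columns occupied by such an $\eta$ a \emph{run}.

The height of $\mu$ is constant on each run. Indeed, let columns $c$ and $c+1$ lie in a run. The cell $(c,\mu_c)$ is shaded by a copy of $\sigma$ in $\gamma$. This copy cannot use column $c+1$, so it shades $(c+1,\mu_c)$ as well.

Hence the letters within a run may be permuted freely, and $\eta$ avoids a consecutive pattern if and only if the word in each run does. Group the fillings $\eta$ by their runs and the set of letters in each run. The members of a group have equal weight. If the runs have lengths $n_1,\dotsc,n_p$, then $\prod_i|\Sym_{n_i}(\alpha)|$ members avoid $\alpha$ and $\prod_i|\Sym_{n_i}(\beta)|$ avoid $\beta$. These numbers are equal.
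\end{proof}

\subsubsection{Implications for Wilf-classification}

Reversing or complementing permutations shows that a consecutive pattern is Wilf-equivalent to its reverse and to its complement. This gives the following.

\begin{corollary}
If $\alpha$ is consecutive and $\beta$ is its reverse or its complement, then $\alpha\oplus\sigma\fswe\beta\oplus\sigma$ for every vincular pattern $\sigma$.
\end{corollary}

With $\alpha=12$, the choice $\sigma=1$ gives $12\da3\fswe21\da3$. The non-consecutive choice $\sigma=13\da2$ gives $12\da35\da4\fswe21\da35\da4$.

\subsection{The family of $1\da23\fswe3\da12$ and $1\da32\fswe3\da21$}

\begin{theorem}\label{thm:skew}
Let $\sigma$ be a consecutive pattern. Then $1\oplus\sigma\fswe1\ominus\sigma$.
\end{theorem}

\begin{remark}
The Wilf-equivalence again goes back to \cite{Elizalde,Kitaev}. Baxter defines a map $\zeta$ recursively, and uses one induction for its bijectivity and another for its effect on patterns. We give a closed form for this map, from which both properties can be read off. The code we use comes from the standard column-by-column count of rook placements \cite{GJW}. On a square board the map is, up to reversing positions, the inverse of the Lehmer code rotation studied in \cite{ELMSW}.
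\end{remark}

\begin{proof}
We may assume that $\Fil_\lambda^{C,R}$ is nonempty, so that $\lambda$ has as many rows outside $R$ as columns outside $C$. Build $\pi\in\Fil_\lambda^{C,R}$ by filling the columns outside $C$ from right to left. The rows \emph{available} at column $c$ are the unused rows in $[\lambda_c]\setminus R$. All rows used so far lie in $[\lambda_c]\setminus R$, so the number $m_c$ of available rows does not depend on earlier choices. Let the \emph{digit} $d_c$ be the number of available rows below $\pi_c$. The digits identify $\Fil_\lambda^{C,R}$ with $\prod_{c\notin C}\{0,\dotsc,m_c-1\}$. Hence
\[
 \zeta\colon\ d_c\longmapsto (d_c-1)\bmod m_c\qquad\text{for all }c\notin C
\]
is a permutation of $\Fil_\lambda^{C,R}$.

Fix an interval $I$ of $|\sigma|$ columns outside $C$, with last column $j$, and put $m=m_j$. The rows $a_0<\dotsb<a_{m-1}$ available at column $j$ are precisely the letters of $\pi$ in columns $1,\dotsc,j$ that are at most $\lambda_j$. So a copy of $1\oplus\sigma$ ends in column $j$ if and only if the letters in $I$ form a word $\cong\sigma$ taken from $a_1,\dotsc,a_{m-1}$, for then $a_0$ can serve as its first letter. The same holds for $1\ominus\sigma$ with $a_0,\dotsc,a_{m-2}$, and with $a_{m-1}$ as the first letter.

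Let $t=(t_c)_{c\in I}\cong\sigma$ be a word on $\{0,\dotsc,m-1\}$, and let $e_c$ count the $i\in I$ with $i>c$ and $t_i<t_c$. The vector $e$ depends only on $\sigma$. We have
\[
 \pi_c=a_{t_c}\ \text{ for all }c\in I
 \iff
 d_c=t_c-e_c\ \text{ for all }c\in I .
\]
Indeed, once the columns of $I$ to the right of $c$ are filled in this way, row $a_{t_c}$ is available and has exactly $t_c-e_c$ available rows below it, because any newly available rows lie above $\lambda_j$. In particular $0\leq t_c-e_c<m_c$.

Thus the digit strings on $I$ that give a copy of $1\oplus\sigma$ ending in column $j$ are the strings $t-e$ with $t\cong\sigma$ a word on $\{1,\dotsc,m-1\}$. Those that give a copy of $1\ominus\sigma$ are the strings $t-e$ with $t\cong\sigma$ a word on $\{0,\dotsc,m-2\}$. Subtracting $1$ from every digit carries the first set onto the second. This holds for every $I$, so $\pi$ avoids $1\oplus\sigma$ if and only if $\zeta(\pi)$ avoids $1\ominus\sigma$.
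\end{proof}

For example, take $\lambda=(7,7,7,7,7,6,5)$ and $C=R=\emptyset$, so that $(m_c)=(1,2,3,4,5,5,5)$. The filling $5736214$ has digits $(0,1,0,2,0,0,3)$. These become $(0,0,2,1,4,4,2)$, the digits of $4152763$. This is the image computed by recursion in \cite{Baxter}.

\subsubsection{Implications for Wilf-classification}

Since $\zeta$ does not depend on $\sigma$, the proof applies to several patterns at once.

\begin{corollary}
For any set $\Sigma$ of consecutive patterns, as many members of $\Fil_\lambda^{C,R}$ avoid all of $\{1\oplus\sigma:\sigma\in\Sigma\}$ as avoid all of $\{1\ominus\sigma:\sigma\in\Sigma\}$.
\end{corollary}

\section{Conclusions and Future Work}

The three theorems of \cite{Baxter} follow from one identity and one rotation of digits. The saving is smallest for Theorem \ref{thm:sum}, whose earlier proof was already short and whose marked board we retain. There the refilling map, its inverse and the search for witnesses give way to one observation: the equation $W(\pi)=\mu$ does not involve the contents of $\mu$. The resulting identity also replaces the separate construction previously needed for Theorem \ref{thm:cons}, and the closed form of $\zeta$ removes the recursion and both inductions on the board from Theorem \ref{thm:skew}.

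Baxter asked whether $\alpha\swe\beta$ always implies $\alpha\fswe\beta$. We do not settle this. Even to count fillings of $\lambda$ with no empty row or column, the right side of \eqref{eq:main} calls on fillings of $W(\gamma)$ with empty columns, so our proof of Theorem \ref{thm:sum} needs the same hypothesis as his.

\end{document}
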